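\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gr}{Gr}
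\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Jacobian conjecture for logarithmic volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R15; Secondary 14J32 14T20 14C30 14M35}
\keywords{Jacobian conjecture, \'etale endomorphism, logarithmic Kodaira dimension, skeleton, log Calabi-Yau, character variety}

\begin{abstract}
We prove that an endomorphism of a smooth complex affine variety which preserves a nonzero logarithmic pluricanonical form is an automorphism.
This settles the volume-preserving case of the generalized Jacobian conjecture for affine varieties of non-negative logarithmic Kodaira dimension, in every dimension.
For a log Calabi-Yau variety with maximal boundary, we show that the degree of any dominant endomorphism equals the absolute value of its Jacobian.
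We deduce the full generalized Jacobian conjecture under a condition on periods; for surfaces, one non-torsion period suffices.
As an application, every dominant Poisson endomorphism of the $\SL_N$ character variety of a closed surface of genus at least two is an automorphism.
The proofs use valuations, convex geometry, $p$-adic integration and Hodge theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jacobian conjecture predicted that a polynomial self-map of $\C^n$ preserving the form $dx_1\wedge\dots\wedge dx_n$ is invertible.
In July 2026, Alp\"oge disproved it for $n\ge 3$ (see \cite{Gao}).
So one would like to know which varieties, and which volume forms, do have this property.

Miyanishi \cite{Miy85} asked in 1985 whether an \'etale endomorphism of an algebraic variety is finite.
A variety for which the answer is yes is said to satisfy the \emph{generalized Jacobian conjecture}.
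The question is particularly natural for a smooth variety $X$ of logarithmic Kodaira dimension $\bar\kappa(X)\ge 0$.
Indeed, Iitaka \cite[Chapter 11]{Iitaka} showed that every dominant endomorphism of such a variety is \'etale, and that it is an automorphism when $\bar\kappa(X)=\dim X$.
For smaller $\bar\kappa(X)$ the answer can be no: the complement of a smooth plane cubic has a non-finite \'etale endomorphism of degree $3$ \cite[\S 2.2]{MiyLect}.

On affine space, a constant Jacobian can be normalized to $1$ by a linear map.
No such normalization is available when $\bar\kappa(X)\ge 0$.
So there are two questions.
Is a volume-preserving endomorphism invertible?
And for which $X$ are all \'etale endomorphisms invertible?
We answer the first question for all smooth affine varieties with $\bar\kappa\ge 0$, and we use the answer to give a criterion for the second.

\bigskip
We now state the results.
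All varieties are irreducible and defined over $\C$.

Let $X$ be a smooth affine variety of dimension $n$, and let $Y$ be a smooth compactification whose boundary $B$ is a simple normal crossing (snc) divisor.
The condition $\bar\kappa(X)\ge 0$ means that $H^0(Y,m(K_Y+B))\neq 0$ for some $m\ge 1$.
A dominant endomorphism $f$ of $X$ acts on this finite-dimensional space.
Let $c$ be any eigenvalue; it plays the role of the Jacobian.
We prove that
\[|c|^{1/m}\le\deg f\le|c|^{2/m},\]
and that \emph{$f$ is an automorphism if and only if $|c|=1$} (Theorems~\ref{thm:degree} and~\ref{thm:jacobian}).
We do not assume that $f$ is proper, and the theorems also cover singular varieties.

If $X$ is log Calabi-Yau with maximal boundary, with volume form $\omega$, then $f^*\omega=c\,\omega$ and we obtain the exact formula
\[\deg f=|c|.\]
For a torus, this is the familiar formula for the degree of a monomial map.
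Combining it with Hodge theory, we show that \emph{every} dominant endomorphism of $X$ is an automorphism, provided that the mixed Hodge structure generated by $\omega$ meets the pure part of $H^n(X)$.
The same holds for complements of smooth anticanonical divisors (Theorem~\ref{thm:periods}).
In particular, the generalized Jacobian conjecture holds for the affine complement of a smooth or nodal anticanonical curve in a rational surface, as soon as the pair has a non-torsion period (Corollary~\ref{cor:surfaces}).
We do not classify the remaining surfaces, and our methods say nothing about the affine plane.

The degree estimate is proved on the skeleton of the form, a cone complex of valuations which carries a natural measure.
Taking preimages under $f$ multiplies this measure by $\deg f/|c|^{2/m}$.
On the other hand, regular functions on $X$ tropicalize to convex functions, and so do their pullbacks under all iterates of $f$.
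Convexity then bounds the measure of the iterated preimages of a fixed polyhedron, uniformly in the iterate.

\bigskip
The paper is organized as follows.

Section~\ref{sec:skeleta} recalls skeleta and defines the measure.
Section~\ref{sec:tropical} studies the map induced by $f$ on the skeleton.
Section~\ref{sec:degree} contains the convexity argument and the degree inequalities.
In Section~\ref{sec:jacobian}, we pass from degree one to invertibility.
Section~\ref{sec:periods} proves the criterion in terms of periods, and Section~\ref{sec:example} treats character varieties.

\bigskip
\paragraph{\bfseries Related works}
Apart from Iitaka's theorem, the positive results known to us mostly concern curves and surfaces; see \cite{Miy85,MiyLect,JSXZ} and the introduction of \cite{DP}.
Gurjar and Zhang \cite{GuZ} study proper self-maps of affine surfaces, and Dubouloz and Palka \cite{DP} give counterexamples with $\bar\kappa=-\infty$.
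The closest result is due to Abboud \cite{Abboud}.
Using valuations at infinity, he proves that every dominant endomorphism of a smooth cubic surface of Markov type is an automorphism.
His theorem needs no condition on periods, but it is specific to that family.

It was conjectured that a \emph{rational} self-map of the plane preserving $\dlog x\wedge\dlog y$ is birational (Galkin, see \cite{Belousov}).
This is false, because the corresponding Poisson field has non-surjective endomorphisms \cite{GoZ}.
Our theorem shows that the statement becomes true, in any dimension, for maps which are regular on a suitable affine model.
Tropicalizations of such rational surface maps were studied by Diller, Lin and Roeder \cite{DL,DR}.

Skeleta of volume forms go back to Kontsevich and Soibelman \cite{KS}; see also \cite{MN,Temkin}.
Our measure is the residual measure of Chambert-Loir--Tschinkel \cite{CLT} and Boucksom--Jonsson \cite{BJ}.
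Lemma~\ref{lem:convex} uses a normalization which is standard for the real Monge-Amp\`ere equation \cite{Gutierrez}.
Proposition~\ref{prop:birational} is in the spirit of Ax's theorem \cite{Ax}, and Proposition~\ref{prop:weil} adapts an argument of Serre \cite{Serre} to non-proper maps.

\section{Logarithmic forms and skeleta}\label{sec:skeleta}

Let $X$ be a normal affine variety of dimension $n$ with function field $K$.
Let $\eta\in(\Omega^n_{K/\C})^{\otimes m}$ be a nonzero rational $m$-canonical form.
For a prime divisor $E$ on a smooth projective model of $K$, put $A_\eta(E)=1+\frac1m\ord_E\eta$.

\begin{defin}\label{def:admissible}
The form $\eta$ is \emph{logarithmic} if $A_\eta(E)\ge 0$ for every $E$ on every model.
It is \emph{admissible} on $X$ if moreover $A_\eta(E)>0$ whenever $E$ has a center on $X$, that is, whenever $\ord_E\ge 0$ on $\cO(X)$.
\end{defin}

\begin{eg}\label{eg:admissible}
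If $X$ is smooth and $(Y,B)$ is an snc compactification, every nonzero element of $H^0(Y,m(K_Y+B))$ is admissible.
More generally, a logarithmic form which is regular on a resolution of $X$ is admissible.
\end{eg}

Fix an admissible form $\eta$.
Choose a projective closure $\bar X$ of $X$ and a resolution $\mu\colon Y\to\bar X$ such that $B=Y\setminus\mu^{-1}(X)$ is a divisor and $B\cup\operatorname{Supp}(\dv_Y\eta)$ is snc.
Let $D$ be the sum of the prime divisors of $Y$ along which $\eta$ has a pole of order exactly $m$.
Admissibility gives $D\subset B$.

Let $r=r(\eta)$ be the largest number of components of $D$ with a common point.
We assume $r\ge 1$ until Theorem~\ref{thm:degree}.
By a \emph{minimal stratum} we mean a connected component $Z$ of an intersection of $r$ components of $D$.
Let $y_1,\dots,y_r$ be local equations of these components at the generic point of $Z$.
Every nonzero $g\in\cO_{Y,Z}$ is a finite sum $\sum u_\alpha y^\alpha$, where the $u_\alpha$ are units.
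For $x$ in the cone $\sigma_Z=\R^r_{\ge 0}$, the formula
\[v_x(g)=\min_\alpha\langle\alpha,x\rangle\]
defines a \emph{monomial valuation} on $K$ \cite[\S 3.1]{JM}.
For each $g\in K^\times$, the function $x\mapsto v_x(g)$ is continuous and piecewise linear with integral slopes.

\begin{lem}\label{lem:regular}
Let $Z$ be a minimal stratum.
\begin{enumerate}
\item For every nonzero $g\in\cO(X)$, the function $x\mapsto-v_x(g)$ is convex on $\sigma_Z$.
\item If $s_1,\dots,s_k$ are nonzero generators of the algebra $\cO(X)$, then $\max_a(-v_x(s_a))>0$ for all $x\in\sigma_Z\setminus\{0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The poles of $g$ lie in $B$.
The only components of $B$ containing $Z$ are the $\{y_i=0\}$.
So $y^\beta g\in\cO_{Y,Z}$ for some $\beta$, and $-v_x(g)$ is a maximum of linear forms.
If $x\ne 0$, the center of $v_x$ on $Y$ lies in $D\subset B$.
So $v_x$ has no center on $X$, and it is negative on some generator.
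\end{proof}

We call $x\in\sigma_Z$ \emph{generic} if its coordinates are linearly independent over $\Q$.
Almost all points are generic.
Near a generic point, each function $x\mapsto v_x(g)$ is an integral linear form.
Let $\Sigma$ be the set of valuations $v_x$ with $x$ generic, for all minimal strata $Z$.
It is the generic part of the skeleton of $\eta$, and we identify it with a subset of $\coprod_Z\sigma_Z$.
For $v=v_x\in\Sigma$, the value group is $\Gamma_v=\bigoplus\Z x_i$ and the residue field is $\kappa(v)=\C(Z)$.

The iterated Poincar\'e residue of $\eta$ along $Z$ is a nonzero rational $m$-canonical form on $Z$, defined up to sign.
We denote it by $\Res_v\eta$.
Its divisor has snc support.
Its poles have order less than $m$, since no further component of $D$ meets $Z$.
Therefore
\[V(v)=V_Z=\int_{Z}|\Res_v\eta|^{2/m}\]
is finite and positive.
If $Z$ is a point, the residue is a number and no integration is needed.

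\begin{defin}
Let $\nu$ be the measure on $\Sigma$ which equals $V_Z$ times Lebesgue measure on $\sigma_Z$.
\end{defin}

We need descriptions of $\Sigma$ and of the residue which do not refer to $Y$.
All valuations below are real-valued and trivial on $\C$.
We say that $v$ is \emph{of type $r$} if $\Gamma_v$ has rational rank $r$ and $\kappa(v)$ has transcendence degree $n-r$.
We use two standard facts.

First, if $v$ is of type $r$, then on some smooth projective model of $K$ its center has a regular system of parameters whose values form a basis of $\Gamma_v$ \cite[Proposition 2.8]{ELS}.

Second, let $A_Y$ be the log discrepancy function on valuations \cite[\S 5]{JM}.
The quantity
\[A_\eta(v)=A_Y(v)+\tfrac1m v(\dv_Y\eta)\]
does not depend on the smooth projective model $Y$.
For an snc divisor $\sum E_i$ on $Y$, one has $A_Y(v)\ge\sum v(E_i)$, with equality if and only if $v$ is monomial with respect to this divisor.
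Taking the support of $\dv_Y\eta$, we get $A_\eta(v)\ge\sum v(E_i)A_\eta(E_i)\ge 0$.
Moreover, $A_\eta(v)=0$ exactly when $v$ is monomial with respect to $D$.
Hence
\begin{equation}\label{eq:sigma}
\Sigma=\{v\text{ of type }r\mid A_\eta(v)=0\}.
\end{equation}

\begin{lem}\label{lem:frame}
Let $v$ be of type $r$.
Let $a_1,\dots,a_r\in K^\times$ be elements whose values generate a subgroup of finite index $e$ in $\Gamma_v$.
Let $b_1,\dots,b_{n-r}\in K$ be elements of value $0$ whose residues $\bar b_j$ are algebraically independent.
Then
\[\theta=\dlog a_1\wedge\dots\wedge\dlog a_r\wedge db_1\wedge\dots\wedge db_{n-r}\]
is nonzero.
Writing $\eta=u\,\theta^{\otimes m}$, we have $A_\eta(v)=v(u)/m$.
If $v\in\Sigma$, then
\[\Res_v\eta=\pm\, e^m\,\bar u\,(d\bar b_1\wedge\dots\wedge d\bar b_{n-r})^{\otimes m}.\]
\end{lem}
\begin{proof}
Choose a model $Y'$ as in the first fact, with $Y'=Y$ if $v\in\Sigma$.
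Let $\cO$ be the local ring at the center of $v$, with parameters $y_1,\dots,y_r$.
Its residue field is $\kappa(v)$.
Let $t_1,\dots,t_{n-r}\in\cO$ lift a transcendence basis.
The forms $dy_i,dt_j$ are a basis of $\Omega_{\cO/\C}$.
The derivations $y_i\,\partial/\partial y_i$ and $\partial/\partial t_j$ preserve $y^\beta\cO$ for every $\beta\in\Z^r$.

Distinct monomials have distinct values.
So any $a\in K^\times$ can be written as
\[a=s\,y^\alpha\,\frac{1+\varepsilon}{1+\varepsilon'},\]
where $s\in\cO^\times$, and $\varepsilon,\varepsilon'$ are $\cO$-linear combinations of Laurent monomials of positive value.
It follows that the coefficients of $\dlog a$ in the basis $\dlog y_i,dt_j$ lie in the valuation ring.
Their residues are respectively $\alpha_i$ and $\bar s^{-1}\partial\bar s/\partial\bar t_j$.
For $a=b_j$ we have $\alpha=0$ and $\bar s=\bar b_j$.

The matrix expressing $\dlog a_i,db_j$ in this basis is therefore block triangular modulo the maximal ideal.
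We obtain
\[\theta=h\cdot\textstyle\bigwedge\dlog y_i\wedge\bigwedge dt_j,\qquad v(h)=0,\qquad \bar h=\pm e\det(\partial\bar b/\partial\bar t).\]
Since $A_{Y'}(v)=\sum v(y_i)$, both formulas follow.
\end{proof}

\section{The tropical map}\label{sec:tropical}

Let $f\colon X\to X$ be a dominant morphism of degree $d$ such that $f^*\eta=c\,\eta$ with $c\in\C^\times$.
For a valuation $w$ on $K$, put $F(w)=w\circ f^*$.
With $v=F(w)$, let
\[e(w)=[\Gamma_w:\Gamma_v],\qquad\delta(w)=[\kappa(w):\kappa(v)].\]
Both numbers are finite, so $w$ is of type $r$ if and only if $v$ is.
The preimages of $v$ are the extensions of a valuation from $f^*K$ to $K$.
As the residue characteristic is zero, there is no defect \cite[Chapter VI, \S 12]{ZS}:
\begin{equation}\label{eq:fundamental}
\sum_{F(w)=v}e(w)\delta(w)=d.
\end{equation}

\begin{prop}\label{prop:residue}
We have $F^{-1}(\Sigma)=\Sigma$.
For $w\in\Sigma$ and $v=F(w)$,
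\begin{equation}\label{eq:residue}
|c|^{2/m}\,V(w)=e(w)^2\,\delta(w)\,V(v).
\end{equation}
\end{prop}
\begin{proof}
Let $w$ and $v=F(w)$ be of type $r$.
Choose $a_i,b_j$ for $v$ as in Lemma~\ref{lem:frame}, with index $1$, and write $\eta=u\,\theta^{\otimes m}$.
The elements $f^*a_i,f^*b_j$ satisfy the hypotheses of the lemma for $w$, with index $e(w)$.
Moreover
\[\eta=c^{-1}f^*u\cdot(f^*\theta)^{\otimes m}.\]
Hence $A_\eta(w)=v(u)/m=A_\eta(v)$, and the first claim follows from \eqref{eq:sigma}.
For $w\in\Sigma$, the lemma also shows that $c\Res_w\eta$ is $\pm e(w)^m$ times the pullback of $\Res_v\eta$ under a rational map of degree $\delta(w)$.
Integration gives \eqref{eq:residue}.
\end{proof}

\begin{lem}\label{lem:linear}
Let $w\in\Sigma\cap\sigma_{Z'}$, and suppose that $F(w)\in\sigma_Z$.
On the generic points near $w$, the map $F$ takes values in $\sigma_Z$ and is given by an integral matrix $L$ with $|\det L|=e(w)$.
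\end{lem}
\begin{proof}
Let $W\subset Y$ be an affine neighborhood of the generic point of $Z$, on which $y_1,\dots,y_r$ are regular and cut out $Z\cap W$.
Let $h_l$ be finitely many nonzero generators of $\cO(W)$.
Near $w$, the functions $v_x(f^*h_l)$ and $v_x(f^*y_i)$ are integral linear forms in $x$.
At $w$ the former are non-negative and the latter are positive.
An integral linear form which vanishes at a generic point is zero.
So these inequalities persist near $w$.

Thus, for generic $x$ near $w$, the center of $F(v_x)$ lies in $Z$.
This center is a minimal stratum by Proposition~\ref{prop:residue}, so it equals $Z$.
The coordinates of $F(v_x)$ in $\sigma_Z$ are the linear forms $v_x(f^*y_i)$, which define $L$.
Finally, the coordinates of $w$ and of $F(w)$ are bases of the two value groups, so $|\det L|=e(w)$.
\end{proof}

\begin{prop}\label{prop:measure}
For every Borel set $S\subset\Sigma$, we have
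\[\nu(F^{-1}S)=\frac{d}{|c|^{2/m}}\,\nu(S).\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:linear}, we can partition $\Sigma$ into countably many Borel sets on which $F$ is given by a single invertible matrix.
Changing variables on each of them gives
\[\nu(F^{-1}S)=\int_S\ \sum_{F(w)=v}\frac{V(w)}{e(w)}\,dv,\]
where $dv$ is Lebesgue measure.
By \eqref{eq:residue} and \eqref{eq:fundamental}, the integrand equals $d\,|c|^{-2/m}V(v)$.
\end{proof}

\section{The degree inequalities}\label{sec:degree}

The previous section applies to any dominant rational self-map which rescales $\eta$.
We now use that $f$ is a morphism of an affine variety.
We begin with two lemmas.

\begin{lem}\label{lem:convex}
Let $Q\subset\R^r$ be a compact convex set with non-empty interior, and let $\psi_1,\dots,\psi_N\colon Q\to[0,1]$ be convex functions.
Let $J>0$.
Assume that at almost every point of $Q$, some $r$ of the gradients $\nabla\psi_i$ have determinant at least $J$ in absolute value.
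Then $\vol(Q)\le C_r/J$, where $C_r$ depends only on $r$.
\end{lem}
\begin{proof}
By John's ellipsoid theorem, after an affine transformation of determinant $1$, the set $Q$ contains the ball of radius $\rho$ and lies in the ball of radius $r\rho$, both centered at $0$.
Choose a point $x$ with $|x|<\rho/2$ at which the assumption holds.
For $|u|\le\rho/2$, convexity gives
\[\langle\nabla\psi_i(x),u\rangle\le\psi_i(x+u)-\psi_i(x)\le 1.\]
So $|\nabla\psi_i(x)|\le 2/\rho$, and Hadamard's inequality gives $J\le(2/\rho)^r$.
Hence $\vol(Q)\le(2r\rho)^r\le(4r)^r/J$.
\end{proof}

For nonzero $g\in\cO(X)$, put
\[\varphi_g(x)=\max\{0,-v_x(g)\}.\]
By Lemma~\ref{lem:regular}, this function is convex on each cone $\sigma_Z$.
On $\Sigma$ we have $\varphi_{f^*g}=\varphi_g\circ F$.

\begin{lem}\label{lem:functions}
There are nonzero $g_1,\dots,g_N\in\cO(X)$ such that, on each cone $\sigma_Z$,
\begin{enumerate}
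\item $\max_i\varphi_{g_i}$ is positive away from the origin;
\item at every generic point, the gradients $\nabla\varphi_{g_i}$ generate the lattice $\Z^r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s_a$ be finitely many nonzero generators of $\cO(X)$, and put $h(x)=\max_a(-v_x(s_a))$.
For every minimal stratum, write each local equation $y_i$ as a quotient of two elements of $\cO(X)$.
Let $T$ be the finite set of all these numerators and denominators.
By Lemma~\ref{lem:regular}(2), homogeneity and compactness, there is an integer $b>0$ such that
\[b\,h(x)-v_x(t)>0\qquad\text{for all $t\in T$, all $Z$ and all $x\in\sigma_Z\setminus\{0\}$.}\]
Take for the $g_i$ all the elements $s_a$ and $s_a^b\,t$ with $t\in T$.
Property (1) is clear.

Let $x$ be generic, and choose $a$ with $-v_x(s_a)=h(x)$.
Then $\varphi_{s_a}(x)=h(x)$ and $\varphi_{s_a^bt}(x)=b\,h(x)-v_x(t)$.
So the group generated by the numbers $\varphi_{g_i}(x)$ contains every $v_x(t)$, hence every coordinate of $x$.
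We have $\varphi_{g_i}(x)=\langle\nabla\varphi_{g_i}(x),x\rangle$ with integral gradients, and pairing with $x$ is injective on $\Z^r$.
This proves (2).
\end{proof}

\begin{thm}[Degree inequalities]\label{thm:degree}
Let $X$ be a normal affine variety, $\eta$ an admissible $m$-canonical form, and $f\colon X\to X$ a dominant morphism with $f^*\eta=c\,\eta$, where $c\in\C^\times$.
Then
\[|c|^{1/m}\le\deg f\le|c|^{2/m}.\]
If $r(\eta)=\dim X$, then $\deg f=|c|^{1/m}$.
\end{thm}
\begin{proof}
If $r=0$, then $\int_Y|\eta|^{2/m}$ is finite and positive.
A change of variables gives $d=|c|^{2/m}$, which implies the theorem.
Assume from now on that $r\ge 1$.

We apply Section~\ref{sec:tropical} to the iterate $f^j$, which has degree $d^j$ and multiplies $\eta$ by $c^j$.
Let $e_j(w)$ and $\delta_j(w)$ be the corresponding indices.
Put $\epsilon=(\min_ZV_Z/\max_ZV_Z)^{1/2}$.
By \eqref{eq:residue},
\begin{equation}\label{eq:lower}
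e_j(w)\,\delta_j(w)^{1/2}\ge\epsilon\,|c|^{j/m}\qquad\text{for all }w\in\Sigma.
\end{equation}
The left hand side is at most $d^j$ by \eqref{eq:fundamental}.
Letting $j\to\infty$, we get $d\ge|c|^{1/m}$.

For the upper bounds, take $g_1,\dots,g_N$ as in Lemma~\ref{lem:functions}, and put
\[P=\{v\in\Sigma\mid\varphi_{g_i}(v)\le 1\text{ for all }i\}.\]
By property (1), we have $0<\nu(P)<\infty$.
Fix $j$ and a minimal stratum $Z$.
Since $(f^j)^*g_i$ is a regular function, $\psi_i=\varphi_{(f^j)^*g_i}$ is convex on $\sigma_Z$.
The set
\[Q=\{x\in\sigma_Z\mid\psi_i(x)\le 1\text{ for all }i\}\]
is closed and convex, and it has non-empty interior.
Its generic points form the set $\sigma_Z\cap F^{-j}(P)$.
By Proposition~\ref{prop:measure}, it has finite volume, so it is compact.

Let $x$ be a generic point of $Q$.
By Lemma~\ref{lem:linear} and continuity, we have $\psi_i=\varphi_{g_i}\circ L$ near $x$, where $|\det L|=e_j(v_x)$.
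By property (2), some $r$ of the gradients $\nabla\varphi_{g_i}(Lx)$ have a nonzero integral determinant.
The corresponding gradients $\nabla\psi_i(x)$ therefore have determinant at least
\[J_j=\min_{w\in\Sigma}e_j(w)\]
in absolute value.
Lemma~\ref{lem:convex} gives $\vol(Q)\le C_r/J_j$.
Summing over $Z$ and using Proposition~\ref{prop:measure}, we obtain
\begin{equation}\label{eq:main}
\Big(\frac{d}{|c|^{2/m}}\Big)^j\nu(P)=\nu(F^{-j}P)\le\frac{C_r\sum_ZV_Z}{J_j}\qquad\text{for all }j\ge 1.
\end{equation}
Since $J_j\ge 1$, we conclude that $d\le|c|^{2/m}$.

If $r=n$, all residue fields equal $\C$, so $\delta_j=1$.
Then \eqref{eq:lower} gives $J_j\ge\epsilon\,|c|^{j/m}$, and \eqref{eq:main} gives $d\le|c|^{1/m}$.
\end{proof}

\section{The Jacobian property}\label{sec:jacobian}

It remains to pass from degree one to invertibility.
For a smooth variety with $\bar\kappa\ge0$, this follows from the theorems of Iitaka and Ax.
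The following argument works for every admissible form.

\begin{prop}\label{prop:birational}
In the setting of Theorem~\ref{thm:degree}, if $\deg f=1$, then $f$ is an automorphism.
\end{prop}
\begin{proof}
Embed $X$ as a closed subvariety of $\A^N$, and write $f$ using polynomials.
Suppose that some coordinate $g$ of the rational map $f^{-1}$ is not regular.
Since $X$ is normal, $g$ has a pole along a divisor.
So there is a smooth point $x_0\in X$ at which $1/g$ is regular and vanishes.
Let $U\subset X$ be a smooth dense open subset on which $f$ is an open immersion.

Choose a finitely generated subfield $k\subset\C$ over which all these data are defined, together with $\eta$, $c$, the resolution $\mu$, and the components of $B$ and $\dv_Y\eta$.
By Cassels' theorem \cite{Cassels}, a finitely generated field of characteristic zero embeds in some $\Q_p$ so that finitely many prescribed nonzero elements become units.
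We prescribe $c$, the nonzero coefficients of $f$, and the nonzero coordinates of $x_0$.
The set $\Omega=X(\Q_p)\cap\Z_p^N$ is then compact and open in $X(\Q_p)$.
It contains $x_0$, and $f(\Omega)\subset\Omega$.

Consider the $p$-adic measure $|\eta|_p^{1/m}$ on the smooth points of $X(\Q_p)$.
Proper subvarieties have measure zero, and neighborhoods of smooth points have positive measure.
The set $\mu^{-1}(\Omega)\subset Y(\Q_p)$ is compact and disjoint from $B$.
Away from $B$, the divisor of $\eta$ has snc support and coefficients greater than $-m$.
So $\Omega$ has finite measure.

Since $|c|_p=1$, the injection $f\colon\Omega\cap U\to\Omega$ preserves the measure.
Its image therefore has full measure in $\Omega$.
On this image $|g|_p\le 1$.
But $|1/g|_p<1$ on a neighborhood of $x_0$, which is a contradiction.
\end{proof}

\begin{thm}[Jacobian property]\label{thm:jacobian}
Let $X$ be a normal affine variety, $\eta$ an admissible form, and $f\colon X\to X$ a dominant morphism with $f^*\eta=c\,\eta$, where $c\in\C^\times$.
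Then $f$ is an automorphism if and only if $|c|=1$.

In particular, let $X$ be a smooth affine variety with snc compactification $(Y,B)$.
Every endomorphism of $X$ which preserves a nonzero element of some $H^0(Y,m(K_Y+B))$, $m\ge1$, is an automorphism.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:degree}, we have $\deg f=1$ if and only if $|c|=1$.
Now apply Proposition~\ref{prop:birational}.
For the last statement, use Example~\ref{eg:admissible}, and note that a morphism preserving a nonzero pluricanonical form is dominant.
\end{proof}

\begin{rem}
Both conditions in Definition~\ref{def:admissible} are needed.
Alp\"oge's map, once normalized, preserves $dx\wedge dy\wedge dz$, which is not logarithmic.
The endomorphism $(x,y)\mapsto(x,xy)$ of $\A^2$ preserves $\dlog x\wedge\dlog y$, which is logarithmic but not admissible.
The theorem also fails in characteristic $p$, where $x\mapsto x^{p+1}$ preserves $\dlog x$.
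\end{rem}

\section{Periods of log Calabi-Yau varieties}\label{sec:periods}

In this section, we show that the periods of $X$ can force $|c|=1$.

\begin{defin}
A smooth affine variety $X$ with snc compactification $(Y,B)$ is \emph{log Calabi-Yau} if $H^0(Y,K_Y+B)$ is spanned by a form $\omega$ which vanishes nowhere on $X$.
It has \emph{maximal boundary} if $r(\omega)=n$.
It has \emph{smooth boundary} if $B$ can be chosen smooth, connected and anticanonical.
\end{defin}

Every dominant endomorphism $f$ of such a variety satisfies $f^*\omega=c\,\omega$ for some $c\in\C^\times$.
In particular, $f$ is \'etale.

Recall that $H^n(X,\Q)$ has weights at least $n$.
The subspace $W_nH^n(X,\Q)$ is called its pure part.
We will use the Hodge-Riemann relations in the following form.

\begin{lem}\label{lem:HR}
Let $S$ be a projective variety of dimension $n$ with an ample divisor $H$, and let $p+q=n$.
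On the $(p,q)$-part of $\Gr^W_nH^n(S,\C)$, the Hermitian form
\[\langle a,b\rangle=\epsilon_{p,q}\int_Sa\cup\bar b,\qquad\epsilon_{p,q}=(-1)^{n(n-1)/2}\,i^{p-q},\]
is positive semi-definite on the kernel of cup product with $H$.
It is positive definite on this kernel if $S$ is smooth.
\end{lem}
\begin{proof}
The smooth case is classical.
In general, the natural map $H^*(S)\to I\!H^*(S)$ to intersection cohomology is a morphism of mixed Hodge structures.
It is compatible with $H$ and with the intersection pairings.
The Hodge structure $I\!H^n(S)$ is pure of weight $n$, and its primitive part is polarized by the intersection pairing \cite{Saito88,Saito90}, \cite[Theorem 2.2.3]{dCM}.
\end{proof}

\begin{prop}\label{prop:weil}
Let $f$ be an \'etale endomorphism of degree $d$ of a smooth affine variety $X$ of dimension $n$.
Every eigenvalue $\lambda$ of $f^*$ on $W_nH^n(X,\C)$ satisfies $|\lambda|^2\le d$.
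\end{prop}
\begin{proof}
Choose a smooth projective compactification $\iota\colon X\hookrightarrow S$ with an ample divisor $H$ supported on $S\setminus X$.
Such a compactification is obtained from a projective closure by blowups with centers at infinity.
Let $\pi\colon S'\to S$ be the normalization of $S$ in the field extension given by $f$.
It is finite of degree $d$.
By Zariski's main theorem, there is an open immersion $\iota'\colon X\hookrightarrow S'$ with $\pi\circ\iota'=\iota\circ f$.
The divisor $\pi^*H$ is ample, and its support is disjoint from $\iota'(X)$.

By Poincar\'e duality, $I=\Gr^W_nH^n_c(X,\C)$ is dual to $W_nH^n(X,\C)$.
The transpose $f_!$ of $f^*$ is an endomorphism of the Hodge structure $I$.
Choose a nonzero $u\in I$, of some type $(p,q)$, with $f_!u=\lambda u$.

The map $\iota_!\colon I\to H^n(S,\C)$ is injective, because $H^{n-1}(S\setminus X)$ has weights at most $n-1$.
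Its image is killed by $H$.
So $t=\langle\iota_!u,\iota_!u\rangle$ is positive.

Consider the classes $a=\iota'_!u$ and $b=\pi^*\iota_!u$ in $\Gr^W_nH^n(S',\C)$.
Both have type $(p,q)$ and are killed by $\pi^*H$.
We have $\langle a,a\rangle=t$ and $\langle b,b\rangle=dt$.
Moreover,
\[\langle a,b\rangle=\epsilon_{p,q}\int_Xu\cup f^*(\iota^*\iota_!\bar u)=\epsilon_{p,q}\int_Xf_!u\cup\iota^*\iota_!\bar u=\lambda t.\]
By Lemma~\ref{lem:HR} and the Cauchy-Schwarz inequality, $|\lambda|^2t^2\le d\,t^2$.
\end{proof}

Let $M(\omega)\subset H^n(X,\Q)$ be the smallest mixed Hodge substructure whose complexification contains the class $[\omega]$.

\begin{thm}\label{thm:periods}
Let $X$ be a log Calabi-Yau variety with maximal boundary or with smooth boundary.
If $M(\omega)\cap W_nH^n(X,\Q)\ne 0$, then every dominant endomorphism of $X$ is an automorphism.
\end{thm}
\begin{proof}
Let $f$ be dominant of degree $d$, with $f^*\omega=c\,\omega$.
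The hypothesis implies $[\omega]\ne 0$.
So $c$ is an eigenvalue of $f^*$ on $H^n(X,\Q)$.
Let $p\in\Q[T]$ be its minimal polynomial.
The kernel of $p(f^*)$ is a mixed Hodge substructure whose complexification contains $[\omega]$.
It therefore contains $M(\omega)$, and it meets $W_nH^n(X,\Q)$ in a nonzero $f^*$-stable subspace.
On this subspace, the characteristic polynomial of $f^*$ is a power of $p$.
Thus $c$ is an eigenvalue on the pure part, and Proposition~\ref{prop:weil} gives
\[|c|^2\le d.\]

If the boundary is maximal, then $d=|c|$ by Theorem~\ref{thm:degree}.
Hence $|c|=1$, and Theorem~\ref{thm:jacobian} applies.

If the boundary $B$ is smooth, then $\Sigma$ is the open ray spanned by $\ord_B$.
So $F(\ord_B)=e\ord_B$, where $e=e(\ord_B)$.
Equations \eqref{eq:fundamental} and \eqref{eq:residue} read $d=e\delta$ and $|c|^2=e^2\delta=ed$.
Hence $e=1$.
The injective map $f^*$ then preserves each finite-dimensional space $H^0(Y,kB)$.
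So it is bijective on their union $\cO(X)$.
\end{proof}

\begin{cor}\label{cor:surfaces}
Let $Y$ be a smooth projective rational surface, and let $D\in|-K_Y|$ be a smooth or nodal curve such that $X=Y\setminus D$ is affine.
Assume that some line bundle on $Y$ has degree zero on each component of $D$ and restricts to an element of infinite order in $\Pic(D)$.
Then every dominant endomorphism of $X$ is an automorphism.
\end{cor}
\begin{proof}
The curve $D$ is connected, because $X$ is affine.
So $X$ is log Calabi-Yau, with smooth boundary if $D$ is smooth, and with maximal boundary if $D$ has a node.
Let $D^\perp\subset\Pic(Y)$ be the orthogonal complement of the components of $D$.
There is an exact sequence
\[0\to H_1(D,\Z)\to H_2(X,\Z)\to D^\perp\to 0,\]
and $W_2H^2(X,\Q)$ has codimension $b_1(D)$.
The periods of $\omega$ on $H_1(D,\Z)$ form a group $\Lambda$ of rank $b_1(D)$.
We have $\C/\Lambda\simeq\Pic^0(D)$, and the induced map $D^\perp\to\C/\Lambda$ is the restriction of line bundles (see \cite{Carlson} and \cite[\S 3]{Friedman}).

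By assumption, the periods of $\omega$ thus span a $\Q$-vector space of dimension greater than $b_1(D)$.
This is the dimension of the smallest rational subspace whose complexification contains $[\omega]$.
Hence $\dim M(\omega)>b_1(D)$, and $M(\omega)$ meets $W_2H^2(X,\Q)$ non-trivially.
\end{proof}

\begin{rem}
The assumption cannot be dropped: for a smooth plane cubic we have $D^\perp=0$, and the complement is the counterexample recalled in the introduction.
When $D$ has a node, the Torelli theorem of Gross, Hacking and Keel \cite{GHK} shows that only countably many pairs $(Y,D)$ fail the assumption.
\end{rem}

In higher dimension, the hypothesis of Theorem~\ref{thm:periods} can be checked with a single vanishing cycle.

\begin{cor}\label{cor:family}
Let $\mathcal Y\to\Delta$ be a projective family of connected $n$-folds over a disc, with $\mathcal Y$ smooth and $n$ even.
Let $\mathcal D$ be a relative snc divisor with $K_{\mathcal Y/\Delta}+\mathcal D\sim 0$, such that the fibers $X_t=Y_t\setminus D_t$ are affine.
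Assume that $D_t$ is smooth and connected, or that it has a zero-dimensional stratum.
Assume also that the family has exactly one critical point, which is non-degenerate and lies in $X_0$.
Then for all but countably many $t$, every dominant endomorphism of $X_t$ is an automorphism.
\end{cor}
\begin{proof}
Let $\omega_t$ be the restriction of a relative volume form with divisor $-\mathcal D$.
On the universal cover of $\Delta\setminus\{0\}$, identify all the groups $H^n(X_t,\Q)$.
The class $[\omega_t]$ is then a holomorphic function of $t$.
Let $M$ be the smallest rational subspace whose complexification contains all its values.
The complexification of a proper rational subspace of $M$ contains $[\omega_t]$ only for a discrete set of $t$.
So $M\subset M(\omega_t)$ outside a countable set.

The space $M$ is stable under the monodromy $T$.
Let $\gamma$ be the vanishing cycle, and let $\gamma^\vee\in H^n(X_t,\Q)$ be its dual class.
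This class comes from compactly supported cohomology, so it lies in $W_n$.
It is nonzero, because $\gamma\cdot\gamma=\pm2$.
By the Picard-Lefschetz formula,
\[(T-1)[\omega_t]=\pm\Big(\int_\gamma\omega_t\Big)\gamma^\vee.\]
In Morse coordinates, the integral is asymptotic to a nonzero multiple of $t^{(n-1)/2}$.
Hence $\gamma^\vee\in M$, and Theorem~\ref{thm:periods} applies.
\end{proof}

For example, when $n\ge2$ is even, the corollary applies to the fibers of a general polynomial of degree $n+1$ on $\C^{n+1}$.

\section{The example of character varieties}\label{sec:example}

A Poisson algebra is said to have the \emph{Dixmier property} if all its injective Poisson endomorphisms are bijective \cite{HNTWWZ}.
In this section, we deduce this property for character varieties of arbitrary rank.
These varieties are singular, so we need Theorem~\ref{thm:jacobian} for normal varieties.

Let $C$ be a closed oriented surface of genus at least $2$, let $N\ge 2$, and let
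\[X=\operatorname{Hom}(\pi_1(C),\SL_N)/\!/\SL_N.\]
Its smooth locus carries Goldman's symplectic form $\sigma$ \cite{Goldman}.
By Bellamy and Schedler \cite{BS}, the variety $X$ is irreducible and has symplectic singularities.
That is, $X$ is normal and $\sigma$ extends to a regular form on a resolution.
Put $n=\dim X$ and $\omega=\sigma^{n/2}$.

The next lemma rests on the known relation between $\sigma$ and $K_2$ (cf.\ \cite{FG}).
We include the argument.

\begin{lem}\label{lem:goldman}
The form $\omega$ is admissible on $X$.
\end{lem}
\begin{proof}
By Example~\ref{eg:admissible}, it suffices to show that $\omega$ is logarithmic.
Choose a finite extension $K'$ of $\C(X)$ and a representation $\rho\colon\pi_1(C)\to\SL_N(K')$ lying over the generic point of $X$.
The formula
\[\beta(g,h)=\tr(g^{-1}dg\wedge dh\,h^{-1})\]
defines a $2$-cocycle on the stable group $\SL(K')$, with values in the trivial module $\Omega^2_{K'/\C}$.

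A derivation $\xi$ of $K'$ gives the $1$-cocycle $u_\xi=(\xi\rho)\rho^{-1}$.
By definition, $\sigma(\xi,\xi')$ is the value of $\tr(u_\xi\cup u_{\xi'})$ on the fundamental class $[C]$.
Since
\[(\rho^*\beta)(\xi,\xi')=\tr(u_\xi\cup u_{\xi'})-\tr(u_{\xi'}\cup u_\xi),\]
we have $\langle\beta,\rho_*[C]\rangle=2\sigma$.

The group $H_2(\SL(K'),\Z)=K_2(K')$ is generated by the Steinberg symbols $\{a,b\}$ \cite[\S\S 5, 8, 9]{Milnor}.
Up to sign, such a symbol is represented by the cycle $[g|h]-[h|g]$, where $g=\diag(a,a^{-1},1)$ and $h=\diag(b,1,b^{-1})$.
The value of $\beta$ on this cycle is $2\dlog a\wedge\dlog b$.
So over $K'$, the form $\omega$ is a linear combination of forms $\dlog a_1\wedge\dots\wedge\dlog a_n$.
It has at most a simple pole along any divisor, so it is logarithmic over $K'$.
If $E'$ lies over $E$ with ramification index $e$, then $A_\omega(E')=e\,A_\omega(E)$.
Hence $\omega$ is logarithmic over $\C(X)$ as well.
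\end{proof}

\begin{thm}
Every dominant Poisson endomorphism of $X$ is an automorphism.
Equivalently, $\cO(X)$ with the Goldman bracket has the Dixmier property.
\end{thm}
\begin{proof}
A dominant Poisson endomorphism $f$ is a local symplectomorphism on a dense open subset.
So $f^*\omega=\omega$, and we conclude by Lemma~\ref{lem:goldman} and Theorem~\ref{thm:jacobian}.
\end{proof}

\begin{rem}
Our theorems also apply to the spectrum of a locally acyclic cluster algebra, with frozen variables inverted.
By \cite{BMRS}, this is a normal affine variety with canonical singularities, and its canonical sheaf is generated by $\omega=\dlog x_1\wedge\dots\wedge\dlog x_n$ for any extended cluster $(x_1,\dots,x_n)$.
Thus $\omega$ is admissible and $r(\omega)=n$.
A dominant endomorphism with $f^*\omega=c\,\omega$ therefore has degree $|c|$, and it is an automorphism exactly when $|c|=1$.
\end{rem}

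\begin{thebibliography}{99}
\bibitem{Abboud} M.~Abboud, \emph{A dynamical characterisation of smooth cubic affine surfaces of Markov type}, arXiv:2512.10455.
\bibitem{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann.\ of Math.\ 88 (1968).
\bibitem{BS} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of character varieties}, Geom.\ Topol.\ 27 (2023).
\bibitem{Belousov} G.~Belousov, \emph{Rational endomorphisms of plane preserving a rational volume form}, arXiv:1612.08271.
\bibitem{BMRS} A.~Benito, G.~Muller, J.~Rajchgot and K.~Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory 9 (2015).
\bibitem{BJ} S.~Boucksom and M.~Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J.\ \'Ec.\ polytech.\ Math.\ 4 (2017).
\bibitem{Carlson} J.~Carlson, \emph{Extensions of mixed Hodge structures}, in Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980.
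\bibitem{Cassels} J.~W.~S.~Cassels, \emph{An embedding theorem for fields}, Bull.\ Austral.\ Math.\ Soc.\ 14 (1976).
\bibitem{CLT} A.~Chambert-Loir and Y.~Tschinkel, \emph{Igusa integrals and volume asymptotics in analytic and adelic geometry}, Confluentes Math.\ 2 (2010).
\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 38 (2005).
\bibitem{DL} J.~Diller and J.-L.~Lin, \emph{Rational surface maps with invariant meromorphic two forms}, arXiv:1308.2567.
\bibitem{DR} J.~Diller and R.~Roeder, \emph{Equidistribution without stability for toric surface maps}, arXiv:2304.00992.
\bibitem{DP} A.~Dubouloz and K.~Palka, \emph{The Jacobian Conjecture fails for pseudo-planes}, Adv.\ Math.\ 339 (2018).
\bibitem{ELS} L.~Ein, R.~Lazarsfeld and K.~Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer.\ J.\ Math.\ 125 (2003).
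\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ.\ Math.\ IH\'ES 103 (2006).
\bibitem{Friedman} R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.
\bibitem{Gao} S.~Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.
\bibitem{Goldman} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv.\ Math.\ 54 (1984).
\bibitem{GoZ} K.~Goodearl and J.~J.~Zhang, \emph{Poisson fields of two variables}, arXiv:2605.24835.
\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos.\ Math.\ 151 (2015).
\bibitem{GuZ} R.~V.~Gurjar and D.-Q.~Zhang, \emph{Non-singular affine surfaces with self-maps}, arXiv:0802.4323.
\bibitem{Gutierrez} C.~Guti\'errez, \emph{The Monge-Amp\`ere equation}, Birkh\"auser, 2001.
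\bibitem{HNTWWZ} H.~Huang, Z.~Nazemian, X.~Tang, X.~Wang, Y.~Wang and J.~J.~Zhang, \emph{Relative Dixmier property for Poisson algebras}, arXiv:2601.18249.
\bibitem{Iitaka} S.~Iitaka, \emph{Algebraic geometry}, Graduate Texts in Mathematics 76, Springer, 1982.
\bibitem{JSXZ} J.~Jia, T.~Shibata, J.~Xie and D.-Q.~Zhang, \emph{Endomorphisms of quasi-projective varieties -- towards Zariski dense orbit and Kawaguchi-Silverman conjectures}, arXiv:2104.05339.
\bibitem{JM} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann.\ Inst.\ Fourier 62 (2012).
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Birkh\"auser, 2006.
\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.
\bibitem{Miy85} M.~Miyanishi, \emph{\'Etale endomorphisms of algebraic varieties}, Osaka J.\ Math.\ 22 (1985), 345--364.
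\bibitem{MiyLect} M.~Miyanishi, \emph{Lectures on geometry and topology of polynomials -- surrounding the Jacobian conjecture}, arXiv:1504.07179.
\bibitem{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich-Soibelman skeleton}, Algebr.\ Geom.\ 2 (2015).
\bibitem{Saito88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 24 (1988).
\bibitem{Saito90} M.~Saito, \emph{Mixed Hodge modules}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 26 (1990).
\bibitem{Serre} J.-P.~Serre, \emph{Analogues k\"ahl\'eriens de certaines conjectures de Weil}, Ann.\ of Math.\ 71 (1960).
\bibitem{Temkin} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016.
\bibitem{ZS} O.~Zariski and P.~Samuel, \emph{Commutative algebra, Vol.~II}, Van Nostrand, 1960.
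\end{thebibliography}

\end{document}
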